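\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{{\mathbb R^d}}
\newcommand{\mE}{\mathbb E}
\newcommand{\mP}{\mathbb P}
\newcommand{\dd}{{\rm d}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\epd}{\mathcal E_D^{(p)}}
\newcommand{\hpd}{\mathcal H_D^{(p)}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the nonlinear nonlocal Douglas identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Douglas identity and the trace theorem of Bogdan, Grzywny, Pietruska-Pa\l uba and Rutkowski for Sobolev--Bregman forms with unimodal L\'evy measures. Both results follow from three properties of one family of kernels, built from the resolvent of the killed process. The argument is the same for all $p\in(1,\infty)$. It needs no Hardy--Stein identity, no It\^o formula and no smoothness of harmonic functions.
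\end{abstract}
\maketitle

\section{Introduction}

The formula of J.~Douglas \cite{Douglas} expresses the Dirichlet integral of a harmonic function in the disc by the increments of its boundary values. Bogdan, Grzywny, Pietruska-Pa\l uba and Rutkowski found its counterparts for nonlocal operators, first a quadratic one \cite{BGPR20} and then a nonlinear one \cite{BGPR23}. The latter is the subject of this note.

Let $d\ge1$ and let $\nu\colon[0,\infty)\to(0,\infty]$ be nonincreasing. We write $\nu(z)=\nu(|z|)$ and $\nu(x,y)=\nu(y-x)$ for $x,y,z\in\Rd$, and we always suppose that
\[
\int_\Rd\nu(z)\,\dd z=\infty,\qquad \int_\Rd(1\wedge|z|^2)\nu(z)\,\dd z<\infty .
\]
Such $\nu$ are called \emph{unimodal}. The basic example is $\nu(z)=|z|^{-d-\alpha}$ with $0<\alpha<2$, which corresponds to the fractional Laplacian. For an open set $D\subset\Rd$ put
\[
Q=(\Rd\times\Rd)\setminus(D^c\times D^c).
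\]
Fix $p\in(1,\infty)$ and denote $a^{\langle s\rangle}=|a|^s\sgn a$. Under suitable assumptions on $\nu$ and $D$, \cite[Theorem~4.1]{BGPR23} states that the Poisson extension $u=P_D[g]$ of $g\colon D^c\to\R$ satisfies
\begin{equation}\label{eq:intro}
\begin{split}
&\iint_Q\big(u(x)^{\langle p-1\rangle}-u(y)^{\langle p-1\rangle}\big)(u(x)-u(y))\,\nu(x,y)\,\dd x\dd y\\
&\qquad=\iint_{D^c\times D^c}\big(g(w)^{\langle p-1\rangle}-g(z)^{\langle p-1\rangle}\big)(g(w)-g(z))\,\gamma_D(w,z)\,\dd w\dd z,
\end{split}
\end{equation}
provided that the right-hand side is finite. Here $\gamma_D$ is the interaction kernel, see \eqref{eq:PD}. The second part of that theorem is a trace result: if the left-hand side is finite for an arbitrary function $u$, then the right-hand side is finite for $g=u|_{D^c}$.

In \cite{BGPR23} the formula \eqref{eq:intro} is derived from a Hardy--Stein identity, in the spirit of Bogdan, Dyda and Luks \cite{BDL}. This requires the $C^2$ regularity of harmonic functions, a Dynkin formula on Lipschitz subsets, a regularization of $|a|^p$ for $p<2$, and martingale convergence. The trace result is reduced to the case $p=2$, which is quoted from the main theorem of \cite{BGPR20}. Later Bogdan, Kutek and Pietruska-Pa\l uba \cite{BKP} and Klimsiak and Rozkosz \cite{KR} obtained far more general Hardy--Stein identities from the It\^o--Meyer formula. Their arguments can replace the first of these two steps, at the price of semimartingale calculus, but the trace result then still needs a separate proof.

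We prove both parts together, and we do not use the quadratic case as an input. We define symmetric kernels $\nu_\lambda$ on $\Rd\times\Rd$, $\lambda\ge0$, such that $\nu_0=\gamma_D\one_{D^c\times D^c}$ and:
\begin{enumerate}
\item[(a)] the quadratic form of $\nu_\lambda$ does not exceed that of $\nu\one_Q$;
\item[(b)] the nonlinear energy of $P_D[g]$ with respect to $\nu_\lambda$ does not depend on $\lambda$;
\item[(c)] $\liminf_{\lambda\to\infty}\nu_\lambda\ge\nu$ almost everywhere on $Q$.
\end{enumerate}
Property (a) for $\lambda=0$ gives the trace result. By Fatou's lemma, (b) and (c) give the inequality ``$\le$'' in \eqref{eq:intro}. By (a), a second use of Fatou's lemma gives ``$\ge$''.

Several ingredients have predecessors. On $D\times D$, $\nu_\lambda$ is the kernel of the Deny--Yosida approximation, see Fukushima, Oshima and Takeda \cite[Section~1.3]{FOT}. On $D^c\times D^c$, the difference $\gamma_D-\nu_\lambda$ is the density of the $\lambda$-order Feller measure. Chen, Fukushima and Ying \cite{CFY} use that measure, with resolvent calculations akin to (b), to study quadratic Douglas integrals. The proof of (b) also uses the variance formula for Bregman divergence, as in \cite[Lemma~2.1]{BGPR23}. The algebra behind (a) is that of the ground state representation, see Frank, Lieb and Seiringer \cite{FLS}, and of the truncated forms of Schmidt \cite{Schmidt}. The idea of controlling approximate nonlinear forms of $u$ by quadratic forms of $u^{\langle p/2\rangle}$ appears in Gutowski and Kwa\'snicki \cite{GK}. They treat general Dirichlet forms and need a delicate truncation estimate, for which (c) is a substitute here. Our contribution is to combine these ideas through one kernel, so that the inequality which gives the trace result also justifies the passage to the limit in \eqref{eq:intro}.

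Section~\ref{sec:prelim} fixes the notation and states the standard facts that we use. Properties (a)--(c) are proved in Section~\ref{sec:kernels} and the theorem in Section~\ref{sec:main}. In Section~\ref{sec:poisson} we prove, for completeness, two known properties of the Poisson kernel, which \cite{BGPR23} takes from the literature. Section~\ref{sec:discussion} comments on the hypotheses.

\section{Preliminaries}\label{sec:prelim}

Sets and functions are Borel, and $0\cdot\infty=0$. The notation $f\lesssim g$ means that $f\le cg$ with a constant $c\in(0,\infty)$, and $\langle\cdot,\cdot\rangle$ is the scalar product of $L^2(D)$.

\subsection{The process and its Green operators}

Let $(X_t,\mP^x)$ be the symmetric L\'evy process with L\'evy measure $\nu(z)\,\dd z$ and no Gaussian part. For open $U\subset\Rd$ let $\tau_U=\inf\{t>0:X_t\notin U\}$. The process $X$ has transition densities \cite[Theorem~27.7]{Sato}, so for $\lambda\ge0$ there is a symmetric kernel $G^U_\lambda$ such that
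\[
G^U_\lambda f(x):=\mE^x\int_0^{\tau_U}e^{-\lambda t}f(X_t)\,\dd t=\int_UG^U_\lambda(x,y)f(y)\,\dd y,\qquad x\in U,\ f\ge0,
\]
cf.\ \cite[Lemma~4.2.4]{FOT}. We extend $G^U_\lambda f$ by zero to $U^c$, and we abbreviate $G_\lambda=G_\lambda^D$ and $G_D=G_0^D$. For $\lambda>0$, the operator $(\lambda G_\lambda)^nG_\lambda$ is the integral of the killed semigroup against $e^{-\lambda t}(\lambda t)^n/n!\,\dd t$. Summing over $n$ we get, on nonnegative functions,
\begin{equation}\label{eq:res}
G_D=\sum_{n=0}^\infty(\lambda G_\lambda)^nG_\lambda=G_\lambda+\lambda G_\lambda G_D .
\end{equation}

The Poisson kernel and the interaction kernel are, for $x\in D$ and $w,z\in D^c$,
\begin{equation}\label{eq:PD}
P_D(x,z)=\int_DG_D(x,y)\nu(y,z)\,\dd y,\qquad \gamma_D(w,z)=\int_D\nu(w,x)P_D(x,z)\,\dd x .
\end{equation}
The Poisson extension $P_D[g]$ equals $g$ on $D^c$ and $\int_{D^c}g(z)P_D(x,z)\,\dd z$ at $x\in D$. We also let
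\[
Ng(x)=\int_{D^c}g(z)\nu(x,z)\,\dd z,\qquad \kappa(x)=N1(x),\qquad x\in D.
\]
Thus $P_D[g]=G_DNg$ on $D$ for $g\ge0$, and $\kappa$ is bounded on compact subsets of $D$.

The Ikeda--Watanabe formula (\cite{IW}, see also \cite[Section~4.2]{BRSW}) says that for $x\in U$, $\lambda\ge0$ and $f\ge0$,
\begin{equation}\label{eq:IW}
\mE^x\big[e^{-\lambda\tau_U}f(X_{\tau_U});\ \tau_U<\infty,\ X_{\tau_U-}\in U\big]=\int_U\int_{U^c}G^U_\lambda(x,y)\nu(y,z)f(z)\,\dd z\dd y .
\end{equation}
In particular, for $\lambda>0$ we have $G_\lambda\kappa(x)\le\mE^xe^{-\lambda\tau_D}=1-\lambda G_\lambda1(x)$, that is,
\begin{equation}\label{eq:sub}
G_\lambda(\lambda+\kappa)\le1 .
\end{equation}

The Dirichlet form of $X$ is
\[
\cE(f,h)=\tfrac12\iint_{\Rd\times\Rd}(f(x)-f(y))(h(x)-h(y))\nu(x,y)\,\dd x\dd y
\]
on $\cF=\{f\in L^2(\Rd):\cE(f,f)<\infty\}$, see \cite[Example~1.4.1]{FOT}. Let $\cE_\lambda(f,h)=\cE(f,h)+\lambda\int fh\,\dd x$. Let $\cF_D$ consist of those $f\in\cF$ whose quasi-continuous version vanishes quasi-everywhere on $D^c$. We need two textbook facts about this space.
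\begin{itemize}
\item[\bf(F1)] If $\lambda>0$ and $k\in L^2(D)$, then $G_\lambda k\in\cF_D$ and $\cE_\lambda(G_\lambda k,f)=\langle k,f\rangle$ for all $f\in\cF_D$ \cite[Theorem~4.4.2]{FOT}.
\item[\bf(F2)] If $f\in\cF$, $h\in\cF_D$ and $|f|\lesssim h$ a.e., then $f\in\cF_D$. Indeed, an a.e.\ inequality between quasi-continuous functions holds quasi-everywhere \cite[Lemma~2.1.4]{FOT}.
\end{itemize}

We name the hypotheses of the main theorem as in \cite{BGPR23}.
\begin{itemize}
\item[\bf(A2)] For some $\beta\in(0,2)$ we have $\nu(sr)\lesssim s^{-d-\beta}\nu(r)$ if $0<s,r\le1$. Moreover, $\nu(r)\lesssim\nu(r+1)$ if $r\ge1$.
\item[\bf(VDC)] $|D^c\cap B(\xi,r)|\gtrsim r^d$ for all $\xi\in\partial D$ and $r>0$.
\end{itemize}
They enter the proof only through the next statement, which is proved in Section~\ref{sec:poisson}.

\begin{proposition}\label{prop:poisson}
Assume {\rm(A2)} and {\rm(VDC)}, and let $\emptyset\ne D\ne\Rd$. Then
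\begin{equation}\label{eq:one}
P_D[1]=G_D\kappa=1\quad\text{on }D.
\end{equation}
Moreover, if $f\ge0$ and $P_D[f]$ is finite a.e.\ on $D$, then it is finite everywhere on $D$.
\end{proposition}

\subsection{Function $F_p$ and the forms}

For $a,b\in\R$ consider the Bregman divergence and its symmetrization,
\begin{align*}
F_p(a,b)&=|b|^p-|a|^p-pa^{\langle p-1\rangle}(b-a),\\
H_p(a,b)&=\tfrac12\big(F_p(a,b)+F_p(b,a)\big)=\tfrac p2\big(b^{\langle p-1\rangle}-a^{\langle p-1\rangle}\big)(b-a).
\end{align*}
Both are nonnegative by convexity. It is well known that there are constants $0<c_p\le C_p<\infty$ such that
\begin{equation}\label{eq:comp}
c_p\big(b^{\langle p/2\rangle}-a^{\langle p/2\rangle}\big)^2\le H_p(a,b)\le C_p\big(b^{\langle p/2\rangle}-a^{\langle p/2\rangle}\big)^2 .
\end{equation}
Indeed, by symmetry and homogeneity we may take $b=1$ and $-1\le a<1$. The quotient of $H_p(a,1)$ and $(1-a^{\langle p/2\rangle})^2$ is then continuous and positive, and it tends to $2(p-1)/p$ as $a\to1$.

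For $u\colon\Rd\to\R$ and $g\colon D^c\to\R$ let
\begin{align*}
\epd[u]&=\frac1p\iint_QF_p(u(x),u(y))\nu(x,y)\,\dd x\dd y,\\
\hpd[g]&=\frac1p\iint_{D^c\times D^c}F_p(g(w),g(z))\gamma_D(w,z)\,\dd w\dd z .
\end{align*}
In integrals against symmetric kernels we may replace $F_p$ by $H_p$. Hence the two sides of \eqref{eq:intro} are $2\epd[u]$ and $2\hpd[g]$. Note that $F_2(a,b)=(b-a)^2$.

\section{Approximating kernels}\label{sec:kernels}

In this section $\nu$ is any unimodal kernel and $D$ is any nonempty open set. For $\lambda\ge0$ and $x\in D$ consider the following measure on $\Rd$, of total mass $\lambda+\kappa(x)$:
\[
\mu_\lambda(x,\dd w)=\lambda\delta_x(\dd w)+\one_{D^c}(w)\nu(x,w)\,\dd w .
\]
We define a symmetric kernel $\nu_\lambda$ on $\Rd\times\Rd$ by
\[
\nu_\lambda(w,z)=\nu_\lambda(z,w)=
\begin{cases}
\lambda^2G_\lambda(w,z),& w,z\in D,\\[1mm]
\lambda\int_DG_\lambda(w,y)\nu(y,z)\,\dd y,& w\in D,\ z\in D^c,\\[1mm]
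\int_D\int_D\nu(w,x)G_\lambda(x,y)\nu(y,z)\,\dd x\dd y,& w,z\in D^c.
\end{cases}
\]
Then $\nu_0=\gamma_D\one_{D^c\times D^c}$. For every $\Psi\ge0$, Tonelli's theorem gives
\begin{equation}\label{eq:def}
\iint_{\Rd\times\Rd}\Psi\,\nu_\lambda\,\dd w\dd z=\int_D\int_DG_\lambda(x,y)\iint\Psi(w,z)\,\mu_\lambda(x,\dd w)\mu_\lambda(y,\dd z)\,\dd x\dd y .
\end{equation}
The three lemmas below are the properties (a), (b) and (c).

\begin{lemma}\label{lem:a}
For all $\lambda\ge0$ and $v\colon\Rd\to\R$,
\[
\tfrac12\iint_{\Rd\times\Rd}(v(w)-v(z))^2\nu_\lambda(w,z)\,\dd w\dd z\le\cE_D^{(2)}[v].
\]
\end{lemma}

\begin{proof}
We may assume that $\cE_D^{(2)}[v]<\infty$. By monotone convergence we may also assume that $v$ is bounded, since the increments of $(-n)\vee v\wedge n$ increase in modulus to those of $v$, and that $\lambda>0$, since $\nu_\lambda\uparrow\gamma_D$ on $D^c\times D^c$ as $\lambda\downarrow0$.

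Fix a compact set $K\subset D$ and let
\[
k_j(x)=\one_K(x)\int v(w)^j\mu_\lambda(x,\dd w),\quad j=0,1,2,\qquad h=G_\lambda k_0 .
\]
The functions $k_j$ are bounded and compactly supported. We have $h\in\cF_D$ by (F1), and $0\le h\le1$ by \eqref{eq:sub}. Take $\Psi(w,z)=\frac12(v(w)-v(z))^2$ in \eqref{eq:def} and restrict the integration on the right-hand side to $x,y\in K$. Expanding the square, we see that the restricted integral is
\[
I_K=\langle k_2,h\rangle-\langle k_1,G_\lambda k_1\rangle .
\]
It suffices to prove that $I_K\le\cE_D^{(2)}[v]$ and to let $K\uparrow D$.

The function $hv$ vanishes on $D^c$, and
\[
|h(x)v(x)-h(y)v(y)|\le|v(x)-v(y)|+\|v\|_\infty|h(x)-h(y)|.
\]
Therefore $hv\in\cF$, and likewise $hv^2\in\cF$. By (F2), both functions are in $\cF_D$. We integrate the identity
\[
\big(h(x)v(x)-h(y)v(y)\big)^2=\big(h(x)-h(y)\big)\big(h(x)v(x)^2-h(y)v(y)^2\big)+h(x)h(y)\big(v(x)-v(y)\big)^2
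\]
against $\frac12\nu(x,y)$ and add $\lambda\int h^2v^2\,\dd x$ to both sides. Since $\cE_\lambda(h,hv^2)=\langle k_0,hv^2\rangle$ by (F1), and $h\le\one_D$, we get
\[
\cE_\lambda(hv,hv)\le\langle k_0,hv^2\rangle+\tfrac12\iint_{D\times D}(v(x)-v(y))^2\nu(x,y)\,\dd x\dd y .
\]
On the other hand, by (F1),
\[
0\le\cE_\lambda(hv-G_\lambda k_1,hv-G_\lambda k_1)=\cE_\lambda(hv,hv)-2\langle k_1,hv\rangle+\langle k_1,G_\lambda k_1\rangle .
\]
Together, the last two displays yield
\[
I_K\le\langle k_2-2vk_1+v^2k_0,h\rangle+\tfrac12\iint_{D\times D}(v(x)-v(y))^2\nu(x,y)\,\dd x\dd y .
\]
For $x\in K$ the atom of $\mu_\lambda(x,\cdot)$ does not contribute to
\[
(k_2-2vk_1+v^2k_0)(x)=\int(v(w)-v(x))^2\mu_\lambda(x,\dd w)=\int_{D^c}(v(w)-v(x))^2\nu(x,w)\,\dd w .
\]
As $h\le1$, we conclude that $I_K\le\cE_D^{(2)}[v]$.
\end{proof}

\begin{lemma}\label{lem:b}
Assume \eqref{eq:one}. Let $g\colon D^c\to\R$ be such that $W:=P_D[|g|^p]$ is finite a.e., and let $u=P_D[g]$, with $u=0$ where $W=\infty$. Then for every $\lambda\ge0$,
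\[
I(\lambda):=\iint_{\Rd\times\Rd}F_p(u(w),u(z))\nu_\lambda(w,z)\,\dd w\dd z=p\,\hpd[g].
\]
\end{lemma}

\begin{proof}
For $x\in D$ let $R_\lambda(x,\dd z)=\int_DG_\lambda(x,y)\mu_\lambda(y,\dd z)\,\dd y$. This measure is absolutely continuous, and $R_\lambda f=\lambda G_\lambda f+G_\lambda Nf$. By \eqref{eq:res}, for $f\ge0$ we have
\[
R_\lambda P_D[f]=\lambda G_\lambda G_DNf+G_\lambda Nf=P_D[f]\quad\text{on }D.
\]
We take $f=1$, $|g|^p$ and $g^{\pm}$. It follows that $R_\lambda(x,\cdot)$ is a probability measure, $R_\lambda W=W$, and $R_\lambda u=u$ on $D_0:=\{x\in D:W(x)<\infty\}$. By Jensen's inequality, $|u|^p\le W$ and
\[
V_\lambda:=R_\lambda|u|^p-|u|^p\in[0,\infty)\quad\text{on }D_0 .
\]
For $a\in\R$ and $x\in D_0$, the definition of $F_p$ gives
\[
\int F_p(a,u(z))R_\lambda(x,\dd z)=R_\lambda|u|^p(x)-|a|^p-pa^{\langle p-1\rangle}(u(x)-a)=F_p(a,u(x))+V_\lambda(x).
\]
We put $a=u(w)$ and integrate against $\mu_\lambda(x,\dd w)\,\dd x$. By \eqref{eq:def} and $F_p(u(x),u(x))=0$,
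\begin{equation}\label{eq:I}
I(\lambda)=\int_D\int_{D^c}F_p(g(w),u(x))\nu(x,w)\,\dd w\dd x+\int_D(\lambda+\kappa)V_\lambda\,\dd x .
\end{equation}
Since $I(0)=p\hpd[g]$, it remains to show that the last integral does not depend on $\lambda$.

Let $\lambda>0$. The function $W-|u|^p$ equals $V_0$ on $D_0$ and vanishes on $D^c$. Therefore, on $D_0$,
\[
V_0-V_\lambda=R_\lambda(W-|u|^p)=\lambda G_\lambda V_0 .
\]
We iterate this equality. The remainder satisfies $0\le(\lambda G_\lambda)^nV_0\le(\lambda G_\lambda)^nW\to0$ on $D_0$, because $(\lambda G_\lambda)^nW$ is a tail of the convergent series \eqref{eq:res} for $W=G_DN|g|^p$. Thus
\[
V_0=\sum_{n=0}^\infty(\lambda G_\lambda)^nV_\lambda=V_\lambda+\lambda G_DV_\lambda .
\]
By the symmetry of $G_D$ and \eqref{eq:one},
\[
\int_D\kappa V_0\,\dd x=\int_D(\kappa+\lambda G_D\kappa)V_\lambda\,\dd x=\int_D(\kappa+\lambda)V_\lambda\,\dd x .\qedhere
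\]
\end{proof}

From now on, $\lambda\to\infty$ along the integers.

\begin{lemma}\label{lem:c}
We have $\liminf_{\lambda\to\infty}\nu_\lambda\ge\nu$ a.e.\ on $Q$.
\end{lemma}

\begin{proof}
Let $x\in D$, let $\varepsilon>0$ be rational, and suppose that $U=B(x,\varepsilon)\subset D$. The number
\[
m_\lambda:=\lambda G^U_\lambda1(x)=1-\mE^0e^{-\lambda\tau_{B(0,\varepsilon)}}
\]
does not depend on $x$ and tends to $1$ as $\lambda\to\infty$, by the right-continuity of paths. If $y\in D^c$, then
\[
\nu_\lambda(x,y)\ge\lambda\int_UG^U_\lambda(x,x')\nu(x',y)\,\dd x'\ge m_\lambda\,\nu(|x-y|+\varepsilon).
\]
Next, for $f\ge0$ the strong Markov property gives $G_\lambda f(x)\ge\mE^x[e^{-\lambda\tau_U}G_\lambda f(X_{\tau_U})]$. By \eqref{eq:IW}, for a.e.\ $y\in D$,
\[
G_\lambda(x,y)\ge\int_U\int_{D\setminus U}G^U_\lambda(x,x')\nu(x',z)G_\lambda(z,y)\,\dd z\dd x' .
\]
If $B(y,\varepsilon)\subset D\setminus U$, then we restrict $z$ to this ball and obtain
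\[
\nu_\lambda(x,y)\ge m_\lambda^2\,\nu(|x-y|+2\varepsilon).
\]
We let $\lambda\to\infty$ and then $\varepsilon\to0$. Being monotone, $\nu$ is continuous except at countably many radii. So the claim holds for every $x\in D$ and a.e.\ $y\in\Rd$, and by symmetry a.e.\ on $Q$.
\end{proof}

\section{The Douglas identity}\label{sec:main}

The following statement contains \cite[Theorem~4.1]{BGPR23}. There it is also assumed that $|\partial D|=0$ and that $\nu$ satisfies a smoothness condition (A1).

\begin{theorem}[\bf Douglas identity]\label{th:main}
Let $p>1$, let $\nu$ satisfy {\rm(A2)}, and let $D\subset\Rd$ be an open set for which {\rm(VDC)} holds.
\begin{enumerate}
\item[(i)] If $g\colon D^c\to\R$ and $\hpd[g]<\infty$, then the Poisson integral of $g$ converges absolutely at every point of $D$, and
\[
\epd[P_D[g]]=\hpd[g].
\]
\item[(ii)] For every $u\colon\Rd\to\R$ we have $\hpd[u|_{D^c}]\le(C_p/c_p)\,\epd[u]$. In particular, $\epd[u]<\infty$ implies $\hpd[u|_{D^c}]<\infty$.
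\end{enumerate}
\end{theorem}

\begin{proof}
If $D=\emptyset$ or $D=\Rd$, then $\hpd[g]=\epd[P_D[g]]=0$, so we exclude these cases.

Part (ii) follows from Lemma~\ref{lem:a} with $\lambda=0$ and $v=u^{\langle p/2\rangle}$. Indeed, by \eqref{eq:comp},
\[
p\hpd[u|_{D^c}]\le C_p\iint(v(w)-v(z))^2\nu_0(w,z)\,\dd w\dd z\le2C_p\,\cE_D^{(2)}[v]\le\frac{C_p}{c_p}\,p\epd[u].
\]

We turn to (i). By \eqref{eq:PD} and Tonelli's theorem,
\[
\int_{D^c}\int_D\nu(w,x)\int_{D^c}F_p(g(w),g(z))P_D(x,z)\,\dd z\dd x\dd w=p\hpd[g]<\infty .
\]
Since $\nu>0$, there is $w\in D^c$ for which the innermost integral is finite for a.e.\ $x\in D$. For fixed $a$, the function $b\mapsto|b|^p-2F_p(a,b)$ is bounded above. Hence $P_D[|g|^p]<\infty$ a.e.\ on $D$, and then everywhere on $D$ by Proposition~\ref{prop:poisson}. As $|g|\le1+|g|^p$, the function $u=P_D[g]$ is well defined.

Let $v=u^{\langle p/2\rangle}$ and
\[
\Psi_1(x,y)=H_p(u(x),u(y)),\qquad\Psi_2(x,y)=C_p(v(x)-v(y))^2-\Psi_1(x,y).
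\]
Both functions are nonnegative, see \eqref{eq:comp}. By Lemma~\ref{lem:c} and Fatou's lemma,
\begin{equation}\label{eq:fatou}
\iint_Q\Psi_j\,\nu\,\dd x\dd y\le\liminf_{\lambda\to\infty}\iint_{\Rd\times\Rd}\Psi_j\,\nu_\lambda\,\dd x\dd y,\qquad j=1,2 .
\end{equation}
For $j=1$, by Lemma~\ref{lem:b}, this reads
\[
p\epd[u]\le p\hpd[g].
\]
In particular $\epd[u]<\infty$, so $\cE_D^{(2)}[v]<\infty$ by \eqref{eq:comp}. For $j=2$, by Lemmas~\ref{lem:a} and~\ref{lem:b}, \eqref{eq:fatou} gives
\[
2C_p\,\cE_D^{(2)}[v]-p\epd[u]\le2C_p\,\cE_D^{(2)}[v]-p\hpd[g].
\]
All the terms are finite, so $\hpd[g]\le\epd[u]$, and (i) follows.
\end{proof}

\section{Two properties of the Poisson kernel}\label{sec:poisson}

This section proves Proposition~\ref{prop:poisson} and is independent of Sections~\ref{sec:kernels} and~\ref{sec:main}. In \cite{BGPR23}, \eqref{eq:one} is quoted from \cite[Corollary~A.2]{BGPR20}, and finiteness at every point comes from the Harnack inequality of Grzywny and Kwa\'snicki \cite{GrK}. For \eqref{eq:one} we follow the usual scheme, cf.\ Bogdan \cite{B97} and \cite[Appendix~A]{BGPR20}, and we allow unbounded $D$. For the second assertion, Lebesgue's differentiation theorem replaces the Harnack inequality.

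We use two classical results. By Watanabe \cite{Wat}, the density of $X_t$ under $\mP^0$ is radial and nonincreasing. By Pruitt \cite{Pruitt},
\begin{equation}\label{eq:pruitt}
1\lesssim\mE^0\tau_{B(0,r)}\int_\Rd\big(1\wedge|z|^2r^{-2}\big)\nu(z)\,\dd z\lesssim1,\qquad r>0 .
\end{equation}

\begin{proof}[Proof of \eqref{eq:one}]
Let $\phi\ge0$ be nonincreasing, $\xi\in\partial D$, $\rho>0$ and $|y-\xi|\le\rho$. Applying (VDC) to superlevel sets and then using polar coordinates, we get
\begin{equation}\label{eq:vdc}
\int_{D^c}\phi(|z-y|)\,\dd z\ge\int_{D^c}\phi(|z-\xi|+\rho)\,\dd z\gtrsim\int_\Rd\phi(|z|+\rho)\,\dd z\gtrsim\int_{|z|>2\rho}\phi(|z|)\,\dd z .
\end{equation}
The constants depend only on $d$ and (VDC).

Take for $\phi$ the profile of the density of $X_n$. Then $\mP^y(X_n\in D^c)\gtrsim\mP^0(|X_n|>2\rho)\to1$ as $n\to\infty$. So the event that $X_n\in D^c$ for infinitely many $n$ has positive probability. By the Hewitt--Savage law it has probability one. Hence $\tau_D<\infty$ a.s., and \eqref{eq:IW} gives
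\[
q(x):=G_D\kappa(x)=\mP^x(A),\qquad\text{where }A=\{X_{\tau_D-}\in D\},\quad x\in D .
\]

Denote $\delta(x)=\dist(x,D^c)$. Suppose that $0<r=\delta(x)\le1/5$, and let $T=\int_{|z|>4r}\nu(z)\,\dd z$. By \eqref{eq:vdc} with $\phi=\nu$ and $\rho=2r$, we have $\kappa\gtrsim T$ on $B(x,r)$. By (A2) and the monotonicity of $\nu$,
\[
r^{-2}\int_{|z|\le5r}|z|^2\nu(z)\,\dd z\lesssim r^d\nu(5r)\lesssim T .
\]
So \eqref{eq:pruitt} yields $\mE^x\tau_{B(x,r)}\gtrsim1/T$. It follows that there is $c>0$ such that $q(x)\ge c$ whenever $0<\delta(x)\le1/5$.

Now let $x\in D$ be arbitrary, and let $\sigma_n=\inf\{t\ge0:\delta(X_t)\le1/n\}$ for $n\ge5$. On $A^c$ we have $\sigma_n<\tau_D$ for all $n$. By the strong Markov property,
\begin{equation}\label{eq:A}
\mP^x(A\cap\{\sigma_n<\tau_D\})=\mE^x[q(X_{\sigma_n});\ \sigma_n<\tau_D]\ge c\,\mP^x(A^c).
\end{equation}
Let $\sigma=\lim\sigma_n\le\tau_D$. By the quasi-left continuity of $X$, we have $X_{\sigma_n}\to X_\sigma$ a.s. Thus $\delta(X_\sigma)=0$ and $\sigma=\tau_D$ a.s. If $\sigma_n<\tau_D$ for all $n$, then $X_{\tau_D-}=\lim X_{\sigma_n}\notin D$. Hence the left-hand side of \eqref{eq:A} tends to $0$, and $q(x)=1$.
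\end{proof}

\begin{proof}[Proof of the second assertion of Proposition~\ref{prop:poisson}]
Let $W=P_D[f]$ and $B_r=B(0,r)$. After a translation, it suffices to prove that $W(0)<\infty$ when $B_{3\rho}\subset D$ for some $0<\rho<1/3$. Complements of balls satisfy (VDC). So by \eqref{eq:one} and \eqref{eq:IW}, the Poisson kernels of $D$ and $B_r$ are the densities of the exit distributions. By the strong Markov property,
\begin{equation}\label{eq:mv}
W(y)=\int_{|z|>r}W(z)P_{B_r}(y,z)\,\dd z,\qquad |y|<r\le3\rho .
\end{equation}
Choose $y\in B_\rho$ with $W(y)<\infty$. Since $P_{B_\rho}(y,z)\ge\nu(|z|+\rho)\,\mE^y\tau_{B_\rho}$, we obtain
\begin{equation}\label{eq:int}
\int_{|z|>\rho}W(z)\nu(|z|+\rho)\,\dd z<\infty .
\end{equation}
In particular, the integral of $W$ over the sphere $\{|z|=s\}$ is a locally integrable function of $s>\rho$. Let $r\in(\rho,2\rho)$ be one of its Lebesgue points. Then the averages of $W$ over the annuli $\{r<|z|<s\}$, $r<s\le3\rho$, are bounded by some $M<\infty$.

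We use \eqref{eq:mv} with this $r$ and $y=0$. By \eqref{eq:PD}, the probability density $P_{B_r}(0,z)$ is radial and nonincreasing in $|z|>r$. Its superlevel sets within $\{r<|z|<3\rho\}$ are annuli as above, so this region contributes at most $M$ to $W(0)$. For $|z|\ge3\rho$, by (A2),
\[
P_{B_r}(0,z)\le\nu(|z|-2\rho)\,\mE^0\tau_{B_r}\lesssim\nu(|z|+\rho).
\]
By \eqref{eq:int}, the remaining contribution is finite, too.
\end{proof}

\section{Further discussion}\label{sec:discussion}

The proof of Theorem~\ref{th:main}(ii) uses only Lemma~\ref{lem:a} and \eqref{eq:comp}. The trace inequality is therefore valid for every unimodal $\nu$ and every open set $D$.

If we are content with $P_D[g]$ being defined almost everywhere, then Theorem~\ref{th:main}(i) holds with \eqref{eq:one} in place of (A2) and (VDC). This condition cannot be omitted. Indeed, if $|D^c|>0$ and $P_D[1]<1$ on a subset of $D$ of positive measure, then $\hpd[1]=0<\epd[P_D[1]]$.

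\end{document}
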